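\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corol}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}[proposition]{Claim}
\newtheorem*{GT}{Gaifman's Theorem}
\newtheorem*{MT}{The Davis-Putnam-Robinson-Matiyasevich Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Taking powersets in polynomial space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suciu and Paredaens conjectured that the powerset operator, when confined to
polynomial space, adds nothing to the nested relational algebra. We refute
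this conjecture. We also locate its limits: on a minor-closed class of graphs
it holds exactly when the class has bounded treewidth. Our main result is that
the polynomial-space fragment of the powerset algebra has no effective syntax
at all. Every recursively enumerable set of expressions that covers the
fragment contains an expression that needs exponential space. In contrast, the
polynomial-space fragment of the equation algebra does have an effective
syntax. This answers, for both algebras, a question recorded by Biskup,
Paredaens, Schwentick and Van den Bussche.
\end{abstract}

\section{Introduction}

Imagine a database system that lets its users apply the powerset operator on
one condition: whatever the database, all intermediate results must be of
polynomial size. A user will want to know whether the operator is then still
good for anything. The implementor will want to enforce the condition by
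inspecting the text of an expression, without losing any admissible query.

Both questions have a history. Suciu and Paredaens \cite{sp} proved in 1994
that every powerset algebra expression for transitive closure has
exponentially large intermediate results. They conjectured that the user will
be disappointed: whatever the powerset algebra can do in polynomial space, the
nested relational algebra can do without powerset. Van den Bussche \cite{vdb}
proved this for databases with unary relations only. Wong \cite{wong1,wong2}
proved it for a family of classes of databases that includes long chains and
deep trees.

Biskup, Paredaens, Schwentick and Van den Bussche \cite{bpsv} call an
expression \emph{sparse} if it meets the condition. They compare the powerset
algebra with an equally expressive language, the \emph{equation algebra},
whose characteristic operator returns all solutions of an algebraic equation.
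Sparsity is undecidable in both languages. They record the implementor's
question, which they attribute to a referee: is there a syntactic restriction
that guarantees sparsity, and that every sparse expression can be rewritten to
satisfy? As far as we know, the conjecture and the question have both remained
open. We settle them here.

The conjecture is false. Our counterexample is elementary. It applies the
powerset operator once, and it is not first-order even on planar databases of
bounded degree. There is, however, a large territory on which Suciu and
Paredaens were right. On databases of bounded treewidth, every expression
either can do without powerset or needs exponential space, and one can decide
which. For minor-closed classes, bounded treewidth is therefore the exact
boundary. It also follows that the exponential lower bound for transitive
closure holds for \emph{every} Boolean Datalog query in which recursion cannot
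be eliminated. In the presence of built-in arithmetic the conjecture is true
as well, so that all sparse powerset queries are in uniform ${\rm AC}^0$.

One might now hope to repair the conjecture by adding a few harmless uses of
powerset to the nested relational algebra. Our main result,
Proposition~\ref{propmain}, rules out every repair of this kind. \emph{If a
recursively enumerable set of powerset algebra expressions contains an
equivalent of every sparse expression, then it also contains an expression
that needs space $2^{n^{\Omega(1)}}$.} This holds over a single binary
relation and rests on no complexity-theoretic assumption. It says more than
the undecidability of sparsity. Indeed, for the equation algebra, where
sparsity is just as undecidable, we show that a decidable syntax does exist.

The proof of the main result uses sets that are small for a number-theoretic
reason. A first-order sentence can force the cardinalities of some relations
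to satisfy a Diophantine equation, and it can do so in such a way that all
large solutions look alike. An expression that has to take a powerset on the
intended solutions then has no way of refusing on the unintended ones, and
whether there are unintended ones is undecidable. Diophantine equations have
served in database theory before, for instance in the study of query
containment under bag semantics \cite{ir}. A precedent for the form of our
result is the theorem of Stolboushkin and Taitslin \cite{st} that, over a
suitable infinite domain with a decidable theory, the queries with finite
output have no effective syntax. Our databases are finite and uninterpreted.

Section~\ref{secprelim} fixes terminology and recalls a normal form.
Section~\ref{seccounter} gives the counterexample, and
Section~\ref{secholds} the cases in which the conjecture holds. The question
of syntax is answered for equations in Section~\ref{secequations}, and for
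powersets in Section~\ref{secmain}.

\section{Preliminaries} \label{secprelim}

We use the data model and the notation of \cite{bpsv}. Atomic values have type
$0$. A relation of type $(\tau_1,\dots,\tau_k)$ is a set of tuples whose
components have types $\tau_1$, \dots, $\tau_k$, and it is \emph{flat} if all
$\tau_i$ are $0$. A database has a finite nonempty domain $D$. Except in
Section~\ref{secequations}, all input relations are flat.

Expressions of the \emph{nested relational algebra} are formed from relation
names and $D$ by union, difference, product, projection $\pi$, equality
selection $\sigma$, nesting $\nu$ and unnesting $\mu$. The \emph{powerset
algebra} has the further operator $\Pi(R)=\{X \mid X\subseteq R\}$. An
expression is evaluated from the inside out, and the values of its
subexpressions are its \emph{intermediate results}. It is \emph{sparse on} a
class of databases if, on that class, the size of its intermediate results is
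polynomial in the size of the database. It is \emph{sparse} if it is sparse on
the class of all databases.

\begin{definition}
An \emph{effective syntax} for the sparse expressions of a language is a
decidable set of sparse expressions that contains an equivalent of every
sparse expression.
\end{definition}

We identify the flat relational algebra with first-order logic. From a set of
relations, the nested relational algebra can select those that satisfy a given
first-order condition \cite{gvg}.

For Ehrenfeucht-Fra\"\i ss\'e games we refer to Libkin \cite{libkin}. We write
$B\equiv_q B'$ if $B$ and $B'$ satisfy the same sentences of quantifier rank
at most $q$. In the \emph{Gaifman graph} of a database, two elements are
adjacent if they occur together in a tuple. Distance, degree, planarity and
treewidth all refer to this graph. The \emph{$r$-neighborhood} of a tuple is
the substructure induced by the elements within distance $r$ of its entries,
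with the tuple distinguished. We need the following form of locality
\cite{gaifman,libkin}.

\begin{GT}
From a first-order formula $\varphi(\bar x)$ one can compute a number $r$ such
that, in any database, two tuples with isomorphic $r$-neighborhoods agree on
$\varphi$.
\end{GT}

To count the tuples in a nested intermediate result, we name them by tuples of
atomic values. A \emph{term} of type $0$ is a variable. A term of type
$(\tau_1,\dots,\tau_k)$ is a finite, possibly empty, union of
\emph{comprehensions}
\[ \{(t_1,\dots,t_k) \mid \bar x : \delta\}, \]
where $t_j$ is a term of type $\tau_j$ and $\delta$ is a first-order formula.
The comprehension binds the variables $\bar x$. It denotes the set of values
taken by $(t_1,\dots,t_k)$ as $\bar x$ ranges over the tuples over $D$ that
satisfy $\delta$. Let $\Pi_c(R)$ be the set of subsets of $R$ with at most $c$
tuples. The next lemma is a variant of known simulations of nested by flat
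relations \cite{pvg,sp,vdb}.

\begin{lemma} \label{lemterms}
Equality of two terms of the same type is expressible by a first-order
formula. Every expression of the nested relational algebra, extended with the
operators $\Pi_c$, is equivalent to a term without free variables. Both
translations are effective.
\end{lemma}
\begin{proof}
Two sets are equal if each tuple of either one is equal to some tuple of the
other. This gives the first statement, by induction on types.

For the second we use induction on expressions. Relation names, $D$, union,
product and projection are immediate. Selection and difference add a condition
to each $\delta$, and this condition is first-order by the first statement.
Unnesting merges each comprehension with those of the component to be
unnested. Nesting appends a component, which is a renamed copy of the given
term, restricted by equalities and then projected. Finally, for
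$t=\bigcup_i\{\bar t_i(\bar x)\mid \bar x:\delta_i(\bar x)\}$, the relation
$\Pi_c(t)$ is the union, over all $j\leq c$ and all $i_1,\dots,i_j$, of
\[
\bigl\{\bigl(\{\bar t_{i_1}(\bar x_1)\}\cup\dots\cup
\{\bar t_{i_j}(\bar x_j)\}\bigr) \bigm| \bar x_1\dots\bar x_j :
\delta_{i_1}(\bar x_1)\wedge\dots\wedge\delta_{i_j}(\bar x_j)\bigr\}.
\qedhere
\]
\end{proof}

In particular, if such an expression has a flat result, it expresses a
first-order query.

The \emph{kernels} of a term $t$, written as in the proof, are the first-order
formulas
\[ \eps_i(\bar x,\bar y) \;:=\; \delta_i(\bar x)\wedge\delta_i(\bar y)\wedge
\bar t_i(\bar x)=\bar t_i(\bar y). \]
(We add a dummy variable if $\bar x$ is empty.) Each kernel defines a partial
equivalence relation on tuples, whose number of classes we call its
\emph{index}. On every database, the cardinality of $t$ is at least the
largest index of a kernel, and at most the sum of these indices.

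\section{A counterexample} \label{seccounter}

That an expression can have a result of logarithmic size on all databases was
already noted in \cite{bpsv}. We need such a result whose subsets are not
available to first-order logic by other means.

\begin{proposition} \label{propcounter}
There is a sparse powerset algebra expression that is not equivalent to any
nested relational algebra expression, not even on planar databases of degree
at most five.
\end{proposition}
\begin{proof}
Let $A_n$ be the database on $\{0,\dots,n-1\}$ with the successor relation
$\it Succ$, the graph of the function $h(u)=\lfloor u/2\rfloor$, the set
$\it Odd$ of odd numbers, and the set $P=\{1,2,4,\dots\}$ of powers of two. It
satisfies the following first-order conditions.
\begin{enumerate}
\item $\it Succ$ is the graph of a partial injection. Exactly one element,
called $0$, has no predecessor.
\item $0\notin{\it Odd}$. If ${\it Succ}(u,v)$, then exactly one of $u$ and
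$v$ is in $\it Odd$.
\item $h$ is a total function with $h(0)=0$. If ${\it Succ}(u,v)$, then
$h(u)=h(v)$ when $u\notin{\it Odd}$, and ${\it Succ}(h(u),h(v))$ when
$u\in{\it Odd}$.
\item $u\in P$ if and only if either ${\it Succ}(0,u)$, or else $u\neq 0$,
$u\notin{\it Odd}$ and $h(u)\in P$.
\end{enumerate}
Conversely, every database satisfying them is isomorphic to some $A_n$. By
(1), $\it Succ$ consists of one path and possibly some cycles. By (2), a
shortest cycle would have an even length $2b$. By (3), $h$ would map it to a
closed walk of length $b$, which is impossible. So there is only the path, and
(2)--(4) determine the other relations by induction along it.

Our expression first computes a relation $P'$ that equals $P$ if the
conditions hold, and is empty otherwise. From $\Pi(P')$ it selects the set $X$
that contains $1$ and that contains exactly one of $u$ and $h(u)$ for every
$u\in P'-\{1\}$. It returns the elements of $X$. Since $\Pi(P')$ never has
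more than $2|D|$ members, the expression is sparse. On $A_n$ it returns the
powers of four.

The degree of $A_n$ is at most five. To see planarity, draw the binary tree
given by $h$ with its levels $\{2^j,\dots,2^{j+1}-1\}$ on concentric circles,
each in its natural order, leaving one sector of the plane free. Successor
edges within a level follow its circle. The edge from the end of one level to
the beginning of the next crosses the free sector, in the annulus between the
two. The element $0$ is adjacent only to $1$.

By Lemma~\ref{lemterms}, it remains to show that no first-order formula
defines the powers of four in all $A_n$. Given $r\geq1$, take $i\geq 2r+2$ and
$n\geq 2^{i+r+3}$. All elements within distance $r$ of $2^i$ belong to
\[ V_i=\{2^j+a \mid |j-i|\leq r,\ |a|\leq 2^r\}. \]
The intervals for different $j$ are disjoint and not joined by $\it Succ$. An
element $2^j+a$ is odd when $a$ is, lies in $P$ when $a=0$, and is mapped by
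$h$ to $2^{j-1}+\lfloor a/2\rfloor$. Hence $2^j+a\mapsto 2^{j+1}+a$ is an
isomorphism from $V_i$ to $V_{i+1}$. So $2^i$ and $2^{i+1}$ have isomorphic
$r$-neighborhoods, while exactly one of them is a power of four. Gaifman's
theorem completes the proof.
\end{proof}

\section{Where the conjecture holds} \label{secholds}

We first consider databases that can be read off from a tree. Trees are
finite, binary, ordered, and labeled from a finite alphabet. MSO stands for
monadic second-order logic.

\begin{definition}
A class $\cal C$ of databases is \emph{tree-like} if there are a regular set
of trees, and MSO formulas defining in each of these trees a set of nodes and
relations on that set, such that the databases so defined are, up to
isomorphism, the members of $\cal C$.
\end{definition}

\begin{example}
For every flat schema and every $w$, the databases of treewidth at most $w$
form a tree-like class. So do the graphs of clique-width at most $w$. Every
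MSO-definable subclass of a tree-like class is again tree-like. These facts
are standard \cite{ce}. Note that databases with only unary relations have
treewidth $0$. \qed
\end{example}

\begin{proposition} \label{proptree}
Let $\cal C$ be tree-like, and let $e$ be a powerset algebra expression with a
flat result. Exactly one of the following holds, and it is decidable which.
\begin{enumerate}
\item On $\cal C$, the expression $e$ is sparse and equivalent to a
first-order formula.
\item There is $\alpha>0$ such that, for all sufficiently large $n$, some
database in $\cal C$ with at most $n$ elements gives $e$ an intermediate
result with at least $2^{\alpha n}$ tuples.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider first a single kernel $\eps$, on $k$-tuples. On the underlying trees
it is expressed by an MSO formula. The preorder of the nodes is MSO-definable,
and hence so is the set of tuples that are lexicographically least in their
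$\eps$-class. Let $U_j$ be the projection of this set on position $j$. The
index of $\eps$ lies between $\max_j|U_j|$ and $\prod_j|U_j|$.

Fix $j$. The trees for $\cal C$, with the nodes in $U_j$ marked, form a
regular set. Written in prefix notation, they form a context-free language. By
Parikh's theorem \cite{parikh}, the set of all pairs
$(\text{number of nodes},|U_j|)$ is therefore a finite, computable union of
sets of the form $b+\mathbb{N}p_1+\dots+\mathbb{N}p_m$, with
$b,p_1,\dots,p_m\in\mathbb{N}^2$. If no period $p_i$ has a positive second
component, we obtain a bound on $|U_j|$. Otherwise, repeating one such period
gives trees with at most $n$ nodes and $|U_j|=\Omega(n)$, for all large $n$.
Thus the index of $\eps$ is either bounded on $\cal C$ by a number we can
compute, or it grows at least linearly.

Now go through the occurrences of $\Pi$ in $e$ from the inside out. Suppose
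all earlier occurrences have been replaced by operators $\Pi_c$ without
changing any intermediate result on $\cal C$. By Lemma~\ref{lemterms}, the
argument of the current occurrence is given by a term. If the index of one of
its kernels grows linearly, we are in case (2). If not, the cardinality of the
argument is at most some $c$, and we replace $\Pi$ by $\Pi_c$. If all
occurrences are replaced in this way, we are in case (1).
\end{proof}

Say that the Suciu-Paredaens conjecture \emph{holds on} a class $\cal G$ of
graphs if the following is true for every flat schema: each expression with a
flat result that is sparse on the databases with Gaifman graph in $\cal G$ is
first-order on these databases.

\begin{corol}
The conjecture holds on a minor-closed class of graphs if and only if the
class has bounded treewidth.
\end{corol}
\begin{proof}
A minor-closed class is characterized by finitely many excluded minors
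\cite{rs20}, so it is MSO-definable. If its treewidth is bounded,
Proposition~\ref{proptree} applies. If not, it contains all planar graphs
\cite{rs5}, and Proposition~\ref{propcounter} applies.
\end{proof}

We can also extend the lower bound of Suciu and Paredaens from transitive
closure to recursion in general. Datalog is meant here without negation or
inequalities.

\begin{corol}
Let $Q$ be a Boolean Datalog query that is not a finite union of conjunctive
queries. Then every powerset algebra expression for $Q$ has intermediate
results of size $2^{\Omega(n)}$ on databases with at most $n$ elements.
\end{corol}
\begin{proof}
Unfolding the program gives a set of databases, its expansions, of treewidth
at most some $w$. The query is true on $B$ if and only if some expansion maps
homomorphically to $B$. By Proposition~\ref{proptree} it suffices to show that
$Q$ is not first-order on the class $\cal C$ of databases of treewidth at most
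$w$. This is essentially the theorem of Ajtai and Gurevich \cite{ag}, and we
derive it as Atserias, Dawar and Kolaitis do \cite{adk}.

They prove that a first-order sentence that is preserved under homomorphisms
on $\cal C$ is equivalent on $\cal C$ to a finite union of conjunctive
queries. Suppose this applies to $Q$, with conjunctive queries of at most $s$
variables. Then every expansion has a substructure with at most $s$ elements
on which $Q$ is true. So $Q$ is true on an arbitrary $B$ if and only if one of
these finitely many small databases maps to $B$, contrary to the assumption.
\end{proof}

The conjecture also becomes true at the other extreme, where databases carry
so much structure that small sets can be coded by elements. A database
\emph{with arithmetic} comes with an order, which identifies $D$ with
$\{0,\dots,n-1\}$, and with the relation ${\rm BIT}(u,i)$, stating that bit
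$i$ of $u$ is $1$.

\begin{proposition}
Every sparse powerset algebra expression with a flat result is first-order on
databases with arithmetic. Hence it expresses a query in uniform
${\rm AC}^0$.
\end{proposition}
\begin{proof}
Allow the order and BIT in the formulas of terms. Lemma~\ref{lemterms} remains
valid. By sparsity, there is a $c$ such that, for large $n$, every argument of
$\Pi$ has at most $c\lfloor\log n\rfloor$ tuples. It suffices to find a term
for $\Pi(t)$ when $t$ is a term of this size. The finitely many small
databases can be treated by a case distinction.

Each tuple of $t$ is named by pairs $(i,\bar a)$, consisting of the number of
a comprehension and values for its variables. Keep only the lexicographically
least name of each tuple. With arithmetic, first-order logic can determine the
cardinality of any definable set of polylogarithmic size \cite{dlm}. So it can
determine the position of each least name in the ordered list of all of them.

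A tuple $\bar u\in D^c$ codes a bit string, formed from the
$\lfloor\log n\rfloor$ lowest bits of each entry, and every string of length
$c\lfloor\log n\rfloor$ has a code. Let $t_{\bar u}$ be the restriction of $t$
to the least names whose position carries a $1$ in the string coded by
$\bar u$. Then $\Pi(t)=\{(t_{\bar u})\mid \bar u:{\it true}\}$. The last
statement follows since first-order logic with arithmetic is uniform
${\rm AC}^0$ \cite{libkin}.
\end{proof}

\begin{remark}
Parity and transitive closure are not in ${\rm AC}^0$ \cite{fss}, so they have
no sparse powerset expression even on ordered databases. Sparse equations, on
ordered databases, express all polynomial-time properties \cite{bpsv}. \qed
\end{remark}

\section{A syntax for sparse equations} \label{secequations}

The \emph{equation algebra} \cite{bpsv} extends the nested relational algebra
with expressions $\{(X_1,\dots,X_p)\mid e_1=e_2\}$. Such an expression returns
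all tuples of relations over $D$ that satisfy the equation. The two sides may
contain equations in their turn. An equation is \emph{sparse} if its variables
$X_i$ are flat and it has polynomially many solutions on all databases over
its free relation names. An expression is sparse if all its equations are.
This is the case exactly when its natural evaluation, which tries the
candidate solutions one at a time, runs in polynomial space \cite{bpsv}.

Our syntax rests on a family of equations that are sparse whether or not they
have solutions.

\begin{example} \label{exguard}
Let $M$ be a deterministic Turing machine, started on a blank tape. Take a
unary variable $U$, a binary variable $<$, and a binary variable for each
possible content of a tape cell, including the state if the head is there.
Consider the following first-order condition. The set $U$ is nonempty and
linearly ordered by $<$. All binary variables are contained in $U\times U$.
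The cell variables, read as a square table, list the successive configurations
of $M$. The last row is the first one with a halting state.

Write this condition as an equation, and let $G_M$ be the expression that
returns its solutions. If $M$ does not halt, $G_M$ is always empty. If $M$
halts after $\tau$ configurations, the solutions correspond to the sequences
of $\tau$ distinct elements of $D$. Then there are at most $|D|^\tau$ of them,
and there is at least one as soon as $|D|\geq\tau$. In both cases $G_M$ is
sparse. \qed
\end{example}

We use $G_M$ to let an expression switch itself off once it is found to
misbehave. This is a form of the looking-back technique of structural
complexity theory \cite{llr}. The point is that it needs no order on the
database.

\begin{proposition} \label{propsyntax}
The sparse expressions of the equation algebra have an effective syntax.
\end{proposition}
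\begin{proof}
Let $e$ be an expression whose equations have only flat variables, and let $k$
be a number. Let $M$ be a machine that searches for an equation in $e$, and a
database $B$ over its free relation names, on which the equation has more than
$({\rm size}(B)+1)^k$ solutions. It halts when it finds them. Obtain $e^{(k)}$
from $e$ by replacing each of its equations $e_1=e_2$, at every level of
nesting, by
\[ \pi_1\bigl(D\times((e_1-e_2)\cup(e_2-e_1))\bigr)\cup\pi_1(D\times G_M)
= D-D, \]
with fresh variables in each copy of $G_M$. The new equation holds if and only
if $e_1=e_2$ and $G_M$ is empty.

Every $e^{(k)}$ is sparse. The copies of $G_M$ are sparse by
Example~\ref{exguard}. If $M$ does not halt, each of the other equations has
the same solutions as before, and their number obeys the bound. If $M$ halts
after $\tau$ configurations, these equations have no solutions when
$|D|\geq\tau$, and only a bounded number of candidate solutions when
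$|D|<\tau$.

If $e$ is sparse, then $M$ does not halt for some $k$, and for this $k$ the
expression $e^{(k)}$ is equivalent to $e$. So the set of all $e^{(k)}$ will
do, provided it is decidable. Expressions without equations belong to it. For
the others, pad $M$ so that the text of $G_M$ is longer than $k$ and than the
text of $e$. Then only finitely many pairs $(e,k)$ can produce a given
expression, and we can try them all.
\end{proof}

\begin{remark}
This syntax guarantees a polynomial bound without revealing the polynomial,
whose degree may be as large as $\tau$. We leave open whether there is an
effective syntax for which the bound can be computed from the expression. The
negative result of the next section allows the bound to be noncomputable. \qed
\end{remark}

\section{No syntax for sparse powerset expressions} \label{secmain}

An equation can examine a candidate and discard it. The powerset operator
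produces all candidates before any is examined, and we now show that this
difference cannot be overcome. By a \emph{graph} we mean a database with one
binary relation. Call an expression over graphs \emph{explosive} if, for some
$\alpha>0$, there are arbitrarily large graphs on which it has an intermediate
result with at least $2^{|D|^\alpha}$ tuples.

\begin{proposition} \label{propmain}
Let $\cal E$ be a recursively enumerable set of powerset algebra expressions
over graphs that contains an equivalent of every sparse expression. Then
$\cal E$ contains an explosive expression. In particular, the sparse
expressions of the powerset algebra have no effective syntax.
\end{proposition}
\begin{proof}
For each Turing machine $M$ we will design a decidable test on expressions. If
$M$ does not halt, some member of $\cal E$ passes the test. If $M$ halts, only
explosive expressions pass. So if $\cal E$ had no explosive member, the
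machines that do not halt would be recursively enumerable, which they are not.

\medskip\noindent\emph{The polynomial.}
We start from the following theorem \cite{matiyasevich}.
\begin{MT}
For every recursively enumerable set $R\subseteq\mathbb{Z}^k$ there is a
polynomial $p$ with integer coefficients such that $\bar a\in R$ if and only
if $p(\bar a,\bar v)=0$ for some tuple of integers $\bar v$.
\end{MT}
Let $p(x,y,\bar v)$ be such a polynomial for the set
$\{(x,2^{x^2})\mid x\in\mathbb{N}\}$. Applied to the halting problem, the
theorem also gives a polynomial $p_M(\bar w)$, computable from $M$, that has
an integer zero if and only if $M$ halts. In the product
$p(x,y,\bar v)\cdot p_M(\bar w)$, replace every unknown except $x$ by the
difference of two new unknowns. Call the result $F$. From now on, a
\emph{zero} is a zero of $F$ in the natural numbers. It is \emph{$N$-large} if
all its coordinates are at least $N$. We have:
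\begin{enumerate}
\item[(a)] For every $M$ and all $x\geq N$, there is an $N$-large zero with
this value of $x$.
\item[(b)] If $M$ does not halt, every zero has a coordinate that is at least
$2^{x^2}$.
\item[(c)] If $M$ halts, there is a constant $b$ such that every $x$ extends
to a zero with all coordinates between $x$ and $x+b$.
\end{enumerate}
For (a), make the first factor vanish, and write each integer as a difference
of two large numbers. For (b), the first factor has to vanish, so $2^{x^2}$ is
the difference of two coordinates. For (c), fix an integer zero of $p_M$, set
$y$ and $\bar v$ to $0$, and write each of these integers as a difference of
two numbers of which the smaller is $x$.

\medskip\noindent\emph{The databases.}
Write $F=\sum_{i\in I}g_i-\sum_{i\in J}g_i$, where $I$ and $J$ are disjoint
and the $g_i$ are monomials with coefficient $1$, repetitions allowed. By
adding the sum of all unknowns to both sums, we make sure that each unknown
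occurs as a monomial in each. Let $d$ be the largest degree of a monomial.

For each monomial $g_i$ we take a unary relation $Y_i$, a unary relation
$Z_{i,j}$ for each of its factors, and a relation meant to be a bijection from
$Y_i$ to $\prod_j Z_{i,j}$. (An empty product has one element.) The $Z_{i,j}$
are called the \emph{base sets}. There is a separate one for each occurrence
of an unknown. Let $S$ be one of the base sets for $x$.

A \emph{link} is either a pair of distinct base sets for the same unknown, or
the pair $(\bigcup_{i\in I}Y_i,\ \bigcup_{i\in J}Y_i)$. For each link we take
a binary relation $W$. Let $\theta$ be a first-order sentence stating that
\begin{itemize}
\item the $Y_i$ are pairwise disjoint, and the intended bijections are
bijections;
\item each $W$ is a partial injection, its domain minus its range is the first
set of its link, and its range minus its domain is the second.
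\end{itemize}
In a finite model of $\theta$, the two sets of each link have the same
cardinality. The cardinalities of the base sets therefore form a zero.

Conversely, from a zero $\bar z$ and a number $L$ we construct a model
$B(\bar z,L)$ of $\theta$. Its \emph{core} consists of pairwise disjoint sets
$Z_{i,j}$ and $Y_i$ of the required cardinalities, with the bijections. For
each link, we match its two sets in an arbitrary way, and join every matched
pair by a directed $W$-path with $L$ new inner vertices. We call these paths
\emph{wires}. If $\bar z$ is $N$-large, every link has at least $N$ wires.

Long wires enforce the equation, but they hide which solution was used:

\begin{claim} \label{claimalike}
Let $q\geq1$ and $L\geq3^{q+1}$, and let $\bar z$ and $\bar z'$ be $dq$-large
zeros. Then $B(\bar z,L)\equiv_q B(\bar z',L)$. This remains true if each
database is expanded with a subset of $S$, provided that these subsets and
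their complements in $S$ have at least $dq$ elements.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claimalike}]
Call the two databases $B$ and $B'$. Divide each into \emph{blocks}. One block
is the core. For each link and each $j\leq L$, another block consists of the
$j$th inner vertices of the wires of that link. The blocks of both databases
are indexed by the vertices of the same graph $K$. It consists of one cycle of
length $L+1$ per link, and these cycles share the vertex for the core. Every
tuple lies within one block or within two adjacent blocks. For a set $V$ of
vertices of $K$, let $B[V]$ be the substructure on the corresponding blocks,
with a unary predicate for each block.

We first check that $B[V]\equiv_q B'[V]$ when $V$ is a ball of radius at most
$3^q$. Such a ball omits a vertex of every cycle, so it contains no wire
entirely. If it omits the core, both structures consist of at least $q$
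disjoint copies of the same path, and we are done.

Otherwise, they consist of the core with initial and final pieces of wires
attached. Every element then has a \emph{sort} and at most $d$
\emph{coordinates} in the base sets. An element of $Z_{i,j}$ is its own
coordinate, and an element of $Y_i$ has the coordinates given by the
bijection. Their sort is the set they belong to. An inner vertex has the
coordinates of the core element to which its piece is attached, and its sort
consists of its block and the sort of that core element. Sort and coordinates
determine the element. Whether an atomic formula holds depends only on the
sorts, on the equalities between coordinates, and, in the expanded case, on
which coordinates lie in the chosen subset of $S$. The Duplicator wins $dq$
rounds on the base sets, and so she wins $q$ rounds on $B[V]$ and $B'[V]$.

We combine these local strategies as in the proof of Hanf's theorem
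\cite{fsv}. Let $r_0=0$ and $r_{i+1}=3r_i+1$, so that $r_q\leq3^q$. The
Duplicator always answers in the block in which the Spoiler has played. When
$i$ rounds remain, let $V_i$ be the set of vertices of $K$ within distance
$r_i$ of a pebbled block. She maintains a position from which she can win $i$
more rounds on $B[V_i]$ and $B'[V_i]$.

Suppose that $i+1$ rounds remain, and the Spoiler plays in block $v$. If $v$
is within distance $2r_i+1$ of a pebbled block, the new $V_i$ is contained in
the old $V_{i+1}$, and she follows her current strategy. If not, the ball of
radius $r_i$ around $v$ is disjoint from the rest of the new $V_i$, and not
adjacent to it. She then starts a fresh game on this ball, and plays the two
games side by side. When no rounds remain, the pebbles form a partial
isomorphism.
\end{proof}

We also need to know that these databases contain no definable set of moderate
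size, to which an expression could safely apply the powerset operator. It is
essential that the constant in the next claim is computable and independent of
$L$.

\begin{claim} \label{claimgap}
From $M$ and a first-order formula $\eps(\bar x,\bar y)$ one can compute a
number $c$ with the following property. Let $L,N\geq c$, and let $\bar z$ be
an $N$-large zero. If $\eps$ defines a partial equivalence relation on
$B(\bar z,L)$, then its index is at most $c$ or at least $N-c$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claimgap}]
Let $k$ be the length of $\bar x$, and let $r$ be the radius that Gaifman's
theorem gives for $\eps$. Put $s=2r+1$ and $\rho=ks+1$. We take $c$ so large
that $c>2(\rho+r)$ and $c\geq dk+5$, and add one more requirement at the end.
Assume that the index is less than $N-k$. We must bound it by a constant.

The \emph{depth} of an element is its distance from the core. A tuple is
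\emph{shallow} if all its entries have depth at most $\rho$. We first show
that every class contains a shallow tuple.

Let $\bar a$ belong to a class and have an entry of depth greater than $\rho$.
Let $C$ be the set of entries that can be reached from this one by jumps of
length at most $s$ from entry to entry. All members of $C$ have depth greater
than $\rho-(k-1)s=s+1$. They lie on a single wire, within a stretch of length
at most $(k-1)s$, and they are at distance greater than $s$ from the other
entries.

At least $N-k$ wires of the same link have no entry of $\bar a$ among their
inner vertices. For each such wire $w$, obtain $\bar a_w$ from $\bar a$ by
moving the members of $C$ to $w$, keeping their relative positions, and
placing the first of them on the $(s+1)$st inner vertex. The moved entries
have depths between $s+1$ and $\rho$.

For distinct $w$ and $w'$, the tuples $\bar a\bar a_w$ and
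$\bar a_w\bar a_{w'}$ have isomorphic $r$-neighborhoods. Indeed, each is the
disjoint union of the neighborhood of the entries outside $C$ and two copies
of the neighborhood of $C$. Likewise, $\bar a\bar a$ and $\bar a_w\bar a_w$
have isomorphic $r$-neighborhoods, so each $\bar a_w$ belongs to a class. If
$\bar a$ were not equivalent to $\bar a_w$, the $\bar a_w$ would thus lie in
at least $N-k$ different classes, contrary to our assumption. So $\bar a$ is
equivalent to a tuple with fewer entries of depth greater than $\rho$.
Repeating this, we arrive at a shallow tuple.

Now let $\Gamma$ be the product of the symmetric groups of the base sets. It
acts on the core through the coordinates. Let the ends of the wires move along
with the core elements to which they are attached. As $L>2(\rho+r)$, this
makes $\Gamma$ act by automorphisms on the substructure formed by the elements
of depth at most $\rho+r$. That substructure contains the $r$-neighborhoods of
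all shallow tuples. Hence $\Gamma$ preserves $\eps$ on shallow tuples, and so
it permutes the classes.

Suppose that a factor ${\rm Sym}(Z)$ of $\Gamma$ moves some class. A shallow
tuple in this class has at most $dk$ coordinates, so the stabilizer of the
class in ${\rm Sym}(Z)$ contains a transposition. It is thus a proper subgroup
other than ${\rm Alt}(Z)$. Since $|Z|\geq5$, such a subgroup has at least
$|Z|$ cosets. This gives at least $N$ classes, again contrary to our
assumption.

So $\Gamma$ fixes every class, and the index is at most the number of orbits
of $\Gamma$ on shallow $k$-tuples. An orbit is determined by the sorts of the
entries and by the equalities between their coordinates. The number of
possibilities has a bound that is computable from $F$, $k$ and $\rho$. We take
$c$ to be at least this bound.
\end{proof}

\medskip\noindent\emph{Passing to graphs.}
Number the relations of our schema $R_1,R_2,\dots$, and encode a database $B$
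by a graph ${\it graph}(B)$ in a standard way. Every element of $B$ is a
vertex with a loop. For every tuple $(a_1,\dots,a_k)$ in $R_i$ there is a new
directed path with $k+i$ vertices, and for $j\leq k$ its $j$th vertex has an
edge to $a_j$. The graph has polynomial size, and $B$ is recovered from it by
first-order formulas. On an arbitrary graph, these formulas decode some
database on a subset of the vertices.

Conversely, each vertex of ${\it graph}(B)$ is named by one of finitely many
\emph{tags} together with a tuple of elements of $B$. A first-order formula
about ${\it graph}(B)$, with a tag chosen for each free variable, can
therefore be translated effectively into a formula about $B$.

Let $S'$ be a first-order expression over graphs that returns the set $S$ of
the decoded database if this database satisfies $\theta$, and $\emptyset$
otherwise. Let $e_M$ be an expression that searches $\Pi(S'\times S')$ for an
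involution of $S'$ without fixed points, and has a nonempty result if and only
if it finds one. On ${\it graph}(B(\bar z,L))$, it tests whether the
coordinate $x$ of $\bar z$ is even. If $M$ does not halt, then by (b) we have
$2^{|S'|^2}\leq|D|$ on every graph, so $e_M$ is sparse.

\medskip\noindent\emph{The test.}
Let $e$ be any powerset algebra expression over graphs. We go through its
occurrences of $\Pi$ from the inside out, and replace the $j$th one by an
operator $\Pi_{c_j}$, as follows. Once the earlier occurrences have been
replaced, its argument is given by a term (Lemma~\ref{lemterms}). Translate
each kernel of this term into formulas about $B$, one for each choice of tags,
using the same tags for $\bar x$ and for $\bar y$. Let $c_j$ be the sum of the
constants that Claim~\ref{claimgap} gives for all these formulas. Let $e'$ be
the resulting expression, and let $c$ be an upper bound on all $c_j$.

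By Lemma~\ref{lemterms} we can compute first-order sentences $\beta$ and
$\gamma$ about $B$ with the following meanings:
\begin{itemize}
\item[$\beta$:] the result of $e'$ on ${\it graph}(B)$ is nonempty;
\item[$\gamma$:] in the evaluation of $e'$ on ${\it graph}(B)$, some
$\Pi_{c_j}$ receives an argument with more than $c_j$ tuples.
\end{itemize}
If $\gamma$ is false, $e$ and $e'$ have the same result. If $\gamma$ is true,
consider the first $j$ that witnesses it. Up to that point $e$ and $e'$ are
evaluated alike, so the $j$th occurrence of $\Pi$ in $e$ receives the same
argument. Since this argument has more than $c_j$ tuples, one of the
translated kernels has an index that exceeds its constant. By
Claim~\ref{claimgap} we conclude:
\begin{enumerate}
\item[$(*)$] If $L,N\geq c$, the zero $\bar z$ is $N$-large, and $\gamma$ is
true in $B(\bar z,L)$, then $e$ has an intermediate result with at least
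$2^{N-c}$ tuples on ${\it graph}(B(\bar z,L))$.
\end{enumerate}

Let $q\geq1$ bound the quantifier ranks of $\beta$ and $\gamma$. Put
$L=\max(c,3^{q+1})$ and $N_0=\max(c,dq)$. By (a), an exhaustive search finds
$N_0$-large zeros $\bar z$ and $\bar z'$ with $x=N_0$ and $x=N_0+1$,
respectively. We say that $e$ \emph{passes the test} if its result is empty on
exactly one of ${\it graph}(B(\bar z,L))$ and ${\it graph}(B(\bar z',L))$.
Given $M$ and $e$, this is decidable.

If $M$ does not halt, $e_M$ is sparse. So $\cal E$ contains an equivalent
expression, and this expression passes the test.

Finally, suppose that $M$ halts and that $e$ passes the test. By
Claim~\ref{claimalike}, each of $\beta$ and $\gamma$ has the same truth value
in all databases $B(\bar u,L)$ for which $\bar u$ is an $N_0$-large zero. If
$\gamma$ were false in them, $e$ would agree with $\beta$ and would fail the
test. So $\gamma$ is true in all of them. For each $x\geq N_0$, take the zero
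provided by (c). It is $x$-large, and since $L$ is fixed, its graph has only
polynomially many vertices in $x$. By $(*)$, with $N=x$, the expression $e$
produces at least $2^{x-c}$ tuples on this graph. Hence $e$ is explosive.
\end{proof}

The same databases explain why Proposition~\ref{propsyntax} placed an equation
inside other equations. Call an equation \emph{plain} if its two sides are
nested relational algebra expressions.

\begin{corol}
No recursively enumerable set of sparse plain equations over graphs contains,
for every sparse plain equation, one with the same solutions.
\end{corol}
\begin{proof}
It suffices to look at equations with a single unary variable $X$. If $M$ does
not halt, the equation $X\cup S'=S'$ is sparse. Given any plain equation,
Lemma~\ref{lemterms} yields a first-order sentence about $(B,X)$, for
$X\subseteq S$, stating that $X$ is a solution on ${\it graph}(B)$. Let
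$q\geq1$ bound its quantifier rank. Take $L=3^{q+1}$ and a $dq$-large zero
with $x=2dq$, and test whether some subset of $S$ with $dq$ elements is a
solution.

An equation with the same solutions as $X\cup S'=S'$ passes this test. Suppose
that $M$ halts and an equation passes. By Claim~\ref{claimalike}, it then has
at least $\binom{x}{x/2}$ solutions on the graphs obtained from (c), for all
even $x\geq2dq$, so it is not sparse. A set as in the statement would thus
again enumerate the machines that do not halt.
\end{proof}

\begin{remark}
Proposition~\ref{propmain} shows that no finite list of operators, each
defined by a sparse powerset expression, can be added to the nested relational
algebra so as to obtain all sparse powerset queries. Unfolding the definitions
would give a recursively enumerable set of sparse expressions. The binary
relation in the proposition is needed, since over unary relations the
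Suciu-Paredaens conjecture is true \cite{vdb}. \qed
\end{remark}

\end{document}
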